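# The maximin-share gap for $n$ agents is $(\log n)^{-1+o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ agents with additive valuations can always be given a $1-O((\log\log n)^2/\log n)$ fraction of their maximin shares. The analogous bound holds for chores. This matches the known $\Omega(1/\log n)$ lower bound on the loss up to the factor $(\log\log n)^2$. The best previous upper bounds were about $(\log n)^{-1/2}$ for goods and $(\log n)^{-1/24}$ for chores. When the maximin partitions have bundles of bounded size, we obtain the optimal bound $O(1/\log n)$.

## 1. Introduction

There are $n$ agents and a finite set of indivisible items. For *goods*, agent $a$ has a nonnegative additive valuation $v_a$. Her *maximin share* [2] is $\mathrm{MMS}_a=\max\min_j v_a(P_j)$, taken over partitions $(P_1,\dots,P_n)$ of the items. For *chores*, she has a nonnegative additive cost $c_a$, her share is $\mathrm{MMS}_a=\min\max_j c_a(P_j)$, and all items must be allocated.

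Let $\gamma_{\rm g}(n)$ be the infimum of all $\delta\ge0$ such that every goods instance with $n$ agents has an allocation giving each agent value at least $(1-\delta)\mathrm{MMS}_a$. Define $\gamma_{\rm c}(n)$ for chores in the same way, with cost at most $(1+\delta)\mathrm{MMS}_a$.

### Previous results

Kurokawa, Procaccia and Wang [14] showed that $\gamma_{\rm g}(n)>0$ for $n\ge3$. The lower bound was raised to $n^{-4}$ by Feige, Sapir and Tauber [9], and to $\Omega(1/\log^2 n)$ by Ezra and Garbuz [5]. Feige and Grinberg [8] then proved
$$\gamma_{\rm g}(n),\ \gamma_{\rm c}(n)=\Omega(1/\log n). \tag{1}$$
In their instances, every agent has a maximin partition with four items per bundle.

The best guarantees valid for all $n$ are $7/9$ for goods [12] and $13/11$ for chores [11]. Feige and Grinberg [7] and, independently, Lin, Liu, Tao, Wu and Zhang [15] recently proved that $\gamma_{\rm g}(n)\to0$. The second paper also covers chores. The best rates, as summarized in [8], are
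$$\gamma_{\rm g}(n)=O\Big(\frac{\log\log n}{\sqrt{\log n}}\Big)\quad[7],\qquad \gamma_{\rm c}(n)=O\Big(\Big(\frac{\log\log n}{\log n}\Big)^{1/24}\Big)\quad[15].$$
The paper [8] identifies the optimal dependence on $n$ as the remaining question. It also announces stronger upper bounds for a future revision of [7], without stating them.

### New results

**Theorem 1.** Both $\gamma_{\rm g}(n)$ and $\gamma_{\rm c}(n)$ are $O\big((\log\log n)^2/\log n\big)$.

Together with (1), this determines the exponent: both gaps are $(\log n)^{-1+o(1)}$. The number of agents needed to guarantee loss $\varepsilon$ therefore lies between $\exp(\Omega(1/\varepsilon))$ and $\exp(O(\varepsilon^{-1}\log^2(1/\varepsilon)))$.

**Theorem 2.** Fix $s\ge2$. Consider goods or chores instances in which every agent has a maximin partition with at most $s$ items per bundle. For large $n$, the gap on these instances is $O(s^2\log s/\log n)$. By (1), it is $\Theta(1/\log n)$ for every fixed $s\ge4$.

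Whether the factor $(\log\log n)^2$ can be removed for unrestricted instances remains open.

### Method and credit

Our starting point is the *ordered replacement* principle of Eisenbrand, Kakimura, Rothvoß and Sanità [3]. If items can be replaced along a common order, then feasibility is a condition on prefix counts. Karmarkar–Karp grouping [13] then works without common item sizes. After sorting, agents with different valuations are in exactly this situation.

Rounding of this kind serves almost all agents. To serve the rest, we exchange the rounded solution against a *template* partition, so that the unused items form a few template bundles.

Several parts of this plan have precedents. Grouped LP rounding for maximin shares, intervals on which most agents are constant, and a case split on the amount of small goods appear in [6, 7]. Exchanges against a reference partition appear in [7] and, through the Steinitz lemma, in [15].

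The new rates come from two further ingredients.

1. Our exchange (Section 3) requires only that each template bundle be acceptable to many agents. These agents may differ from bundle to bundle.
2. Such templates exist already for fairly small $n$. For bounded bundles this follows by counting (Section 4). In general it follows from a consensus lemma (Section 5), which loses only a polylogarithmic factor in the number of agents for each value level.

## 2. Ordered replacement and rounding

Write $u_a=v_a$ for goods and $u_a=-c_a$ for chores. An instance is *ordered* if its items are $[m]=\{1,\dots,m\}$ and $u_a(1)\ge\dots\ge u_a(m)$ for all $a$.

We may sort each agent's utilities at any time [1]. Sorting preserves the utilities and bundle sizes of her partitions. Given an allocation of the sorted instance, let the owners of $1,2,\dots,m$ pick, in turn, their best remaining original item. No agent is worse off.

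We may also assume that all shares are positive. For chores, an agent with share zero can take everything. For goods, such an agent needs nothing, so we replace her valuation by that of an agent with positive share. If there is none, there is nothing to prove. Unused goods can be handed out arbitrarily.

A *request* has a *deadline* $d\in[m]$ and can be served by any item $i\le d$. To *request a set* $S$ is to make one request with deadline $d$ for each $d\in S$. Distinct items serving these requests form a set that every agent likes at least as much as $S$.

**Lemma 3** (cf. [3, Proposition 7]). If for every $i$ at most $i$ requests have their deadline in $[i]$, then all requests can be served by distinct items.

*Proof.* The $j$-th smallest deadline is at least $j$. Serve it by item $j$. ∎

Given weights $x_{a,S}$ on pairs of an agent and a set, the *load* of $J\subseteq[m]$ is $\sum_{a,S}x_{a,S}|S\cap J|$. A weight is *fractional* if it lies in $(0,1)$. The next two lemmas are variants of the grouping arguments in [13, 3]; see also [4, 6].

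**Lemma 4** (two-sided rounding). Let $N\ge3$. Suppose each of at most $N$ agents has a list of $N$ subsets of $[m]$, each of size at most $s$ and weight $1/N$. One can give one set in each list weight 1, and the others weight 0, so that the load of every interval changes by at most $64s\ln N$.

*Proof.* We keep each agent's total weight equal to 1. Suppose $V>0$ weights are fractional. They belong to at most $V/2$ agents.

Sort the at most $sV$ occurrences of items in the corresponding sets, and mark the item in every $(4s)$-th place. At most $V/4$ items are marked. Vary only the fractional weights, keeping them nonnegative. Preserve each agent's total and the load of $[i]$ for every marked $i$. Move to a vertex of this polytope. At most $3V/4$ weights remain fractional.

For any $i$, let $i'\le i$ be the last marked item, or $0$ if there is none. Fewer than $4s$ occurrences lie in $(i',i]$, so the load of $[i]$ changes by at most $4s$.

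After at most $1+\log_{4/3}N^2\le8\ln N$ rounds, no weight is fractional. Every interval is a difference of two prefixes, which gives the bound. ∎

**Lemma 5** (one-sided rounding). Let $m,V_0\ge2$. Suppose that at most $V_0$ nonnegative weights are nonzero, each agent has total weight at most 1, and $[m]$ has load at most $m$. Then there are $0/1$ weights, supported on the original support and with at most one set per agent, such that no prefix load increases and the total weight decreases by $O(\log m\log V_0)$.

*Proof.* Suppose $V\ge16\ln m$ weights are fractional, and put $\kappa=16\ln m/V\le1$. Let $\ell(i)$ be their contribution to the load of $[i]$, and let $i_0\ge0$ be the last index with $\ell(i_0)<1$. Delete the fractional weights whose sets meet $[i_0]$. Their total is less than 1.

Group the indices $i>i_0$ by the value of $\lfloor\log_{1+\kappa}\ell(i)\rfloor$. There are at most $1+2\ln m/\kappa\le V/4$ groups. Maximize the sum of the remaining fractional variables subject to:

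- nonnegativity, and total at most 1 for each agent;
- contribution at most $\ell(j)/(1+\kappa)$ to the load of $[j]$, for the last index $j$ of each group.

Every feasible solution contributes at most $\ell(i)$ to every prefix $[i]$. The current weights divided by $1+\kappa$ are feasible, so the round loses total weight at most $1+\kappa V=1+16\ln m$.

Take an optimal vertex, with $V'$ fractional coordinates and $V_1$ coordinates equal to 1. At most $V_1+V'/2$ agent constraints are tight. Hence $V_1+V'\le V_1+V'/2+V/4$, so $V'\le V/2$.

Repeat until fewer than $16\ln m$ weights are fractional, and delete those. ∎

We also use the Steinitz lemma in the form proved in [10]. For any norm on $\mathbb R^d$, vectors of norm at most $\rho$ with sum zero can be ordered so that every partial sum has norm at most $d\rho$.

**Lemma 6.** Let $s\ge2$. Suppose a family of vectors in $\mathbb Z^d$, each of $\ell_1$-norm at most $s+1$, has sum $z$. One can delete at most $\|z\|_1(12s)^d$ of them so that the rest sum to zero.

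*Proof.* Add $\|z\|_1$ signed unit vectors with sum $-z$, and split the resulting family into minimal nonempty zero-sum subfamilies.

In a Steinitz order, the nonempty partial sums of such a subfamily are distinct integer points of $\ell_1$-norm at most $d(s+1)$. Its size is therefore at most
$$2^d\binom{d(s+2)}{d}\le(2e(s+2))^d\le(12s)^d.$$
Delete the subfamilies that contain an added vector. ∎

## 3. From a popular template to an allocation

**Proposition 7.** Consider an ordered instance with $N$ agents and $|u_a(i)|\le2$ for all $a,i$. Let $\tau\in[-2,2]$ and $\varepsilon\in(0,1]$, and let $s\ge2$ and $b\ge1$ be integers. Suppose $[m]$ is partitioned into $D\ge1$ intervals, called *cells*. Let $Y$ be an integer, and define $W$, so that
$$Y\ge\max\{(12s)^{D+1},\,1/\varepsilon,\,\ln N\},\qquad W=bY^6.$$
Assume the following.

**(a)** Each agent $a$ has $u_a([m])\ge\tau N$ and has a partition of $[m]$ into $N$ bundles of size at most $s$. At most $bN$ of these $N^2$ bundles are *bad*, meaning that their owner's utility for them is below $\tau$.

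**(b)** Each cell $I$ has a distinguished item $d_I$ and is of one of two kinds. In an *ordinary* cell, $d_I$ is the last item. In a *long* cell, $d_I$ is the $W$-th item, and $u_a$ is constant on $I$ for at least half of the agents.

**(c)** There is a partition $T_1,\dots,T_N$ of $[m]$ into bundles of size at most $s$, called the *template*, such that for each $j$ at least $bY^{10}$ agents $a$ satisfy
$$\sum_I|T_j\cap I|\,u_a(d_I)\ge\tau. \tag{2}$$

Then all items can be allocated so that every agent has utility at least $\tau-\varepsilon$.

*Proof.* We repeatedly use $Y\ge288sD$. Put $\Delta=Y^3$. The *pattern* of a set $S$ is the vector $(|S\cap I|)_I$.

**Step 1: choose balanced bundles.** The template has at most $(s+1)^D\le Y$ distinct patterns. By (c), we can choose disjoint *pools* of $r=bY^9$ agents, one for each template pattern, whose members satisfy (2) for that pattern.

Group the agents by their pool, if any, and by the set of cells on which their utility is constant. There are at most $((s+1)^D+1)2^D\le Y$ groups.

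Temporarily add a marker item $m+1$ to every bad bundle, and apply Lemma 4 to each group. The error per group is at most $64(s+1)\ln N\le Y^2$. We obtain one bundle $S_a$ from each agent's partition. At most $b+\Delta$ of these bundles are bad. For every union $G$ of groups and every interval $J\subseteq[m]$,
$$\Big|\sum_{a\in G}|S_a\cap J|-\frac{|G|}{N}|J|\Big|\le\Delta. \tag{3}$$

**Step 2: make the cell counts exact.** Call $a$ *spoiled* if $S_a$ is bad or contains one of the first $2\Delta$ items of some cell. (In a shorter cell, this refers to all of its items.) By (3), the number $g$ of spoiled agents satisfies
$$g\le b+\Delta+3D\Delta\le5Db\Delta.$$

Let $\pi(S)\in\mathbb Z^{D+1}$ be the pattern of $S$ with an extra coordinate equal to 1. Take the vectors $\pi(S_a)$ for unspoiled $a$, together with $-\pi(T_j)$ for all $j$. By (3), their sum has $\ell_1$-norm at most $D\Delta+(s+1)g\le8sDb\Delta$.

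Lemma 6 gives a set $X$ of unspoiled agents and a set $Q\subseteq[N]$ with
$$\sum_{a\in X}\pi(S_a)=\sum_{j\in Q}\pi(T_j). \tag{4}$$
In particular $|X|=|Q|$. The number $h=N-|X|$ satisfies
$$h\le g+8sDb\Delta Y\le bY^5.$$

Call the $h$ agents outside $X$ *stragglers*, and call the $h$ bundles $T_j$ with $j\notin Q$ *leftover*. By (4), the sets $S_a$ with $a\in X$ and the leftover bundles together contain exactly $|I|$ items from each cell $I$, counted with multiplicity.

**Step 3: place the stragglers.** Fix an agent $x$ and a pool $G$. The function $u_x$ is monotone and bounded by 2 in absolute value. Summation by parts in (3) therefore gives
$$\sum_{y\in G}u_x(S_y)\ \ge\ \frac rN u_x([m])-6\Delta\ \ge\ r\tau-6\Delta.$$
Each term on the left exceeds $\tau-\varepsilon$ by at most $2s+3$. Hence the number of $y\in G$ with $u_x(S_y)\ge\tau-\varepsilon$ is at least
$$\frac{\varepsilon r-6\Delta}{2s+3}\ge bY^7. \tag{5}$$

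Pair the stragglers with the leftover bundles arbitrarily. For each pair $(x,T_j)$ in turn, choose an agent $y$ in the pool of the pattern of $T_j$ such that:

- $u_x(S_y)\ge\tau-\varepsilon$;
- $y\in X$, and $y$ has not been chosen before;
- $S_y$ avoids the first $W$ items of every cell.

By (3), the last two conditions exclude at most $2h+D(W+\Delta)<bY^7$ agents. So by (5), a choice exists. Give $S_y$ to $x$ and give $T_j$ to $y$. Every other agent $a\in X$ keeps $S_a$.

**Step 4: remove the overlaps.** Turn each item $i\in I$ of a held set into a request for an item of $I$, with the following deadline.

- If the set is a leftover bundle, the deadline is $d_I$.
- If $I$ is long, the set is $S_a$ and is still held by $a$, and $u_a$ is constant on $I$, the deadline is the last item of $I$.
- Otherwise the deadline is $i$.

Serving these requests within their cells gives every agent utility at least $\tau-\varepsilon$. Each cell $I$ has exactly $|I|$ requests. By Lemma 3, it remains to show that for $k<|I|$, at most $k$ deadlines lie among the first $k$ items of $I$.

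For $k\le2\Delta$ there are none. Let $k>2\Delta$.

If $I$ is ordinary, these deadlines come from unspoiled sets $S_a$. By (3), there are at most $(k-2\Delta)+\Delta\le k$ of them.

If $I$ is long, the sets $S_a$ with $u_a$ nonconstant on $I$ contribute at most $k/2+\Delta\le k$ deadlines, again by (3). The only other contributions come from leftover bundles and from sets held by stragglers. These number at most $2sh$, and they occur only when $k\ge W$. In that case $k/2+\Delta+2sh\le k$, because $\Delta+2sh\le W/2$.

Thus every request is served and every item is used. ∎

## 4. Bounded bundles: proof of Theorem 2

Let $n$ be large in terms of $s$. Put $Y=\lfloor n^{1/(13s)}\rfloor$, $b=1$ and $W=Y^6$. Let $q$ be the largest integer for which $K=sq+1$ satisfies $(12s)^{3K+1}\le Y$. Then $\varepsilon=1/q$ is $O(s^2\log s/\log n)$.

Scale all shares to 1, cap the values of goods at 1, and sort. Round all utilities down to multiples of $\varepsilon/s$. Each agent now has at most $K$ distinct utilities. Condition (a) holds with no bad bundles, taking $\tau=1-\varepsilon$ for goods and $\tau=-1-\varepsilon$ for chores.

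**Blocks.** From left to right, cut $[m]$ into maximal intervals on which at least half of the agents are constant. Call them *blocks*. Each block but the last contains the item $i$ of more than $n/2$ pairs $(a,i)$ with $u_a(i)>u_a(i+1)$. There are at most $(K-1)n$ such pairs, so there are at most $2K$ blocks.

**A typical agent.** Let $\Gamma$ consist of the first $KW$ items of every block. Then $|\Gamma|+1\le2K^2W+1\le Y^7$. So there are at most $Y^{7s}$ multisets of at most $s$ elements of $\Gamma$.

An agent *accepts* such a multiset if her utility for it, counted with multiplicity, is at least $\tau$. Call a multiset *unpopular* if fewer than $Y^{10}$ agents accept it. Since $Y^{7s+10}\le Y^{12s}<n$, some agent $o$ accepts no unpopular multiset.

**Cells.** In each block, scan the maximal runs on which $u_o$ is constant, from left to right. As long as the runs have fewer than $W$ items, make each an ordinary cell. If a run with at least $W$ items is reached, make it and the rest of the block a single long cell.

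There are at most $3K$ cells, and (b) holds. Every $d_I$ lies in $\Gamma$, and $u_o(d_I)\ge u_o(i)$ for all $i\in I$.

**The template.** Take the partition of $o$. In any one of its bundles, replace each item by the item $d_I$ of its cell. The resulting multiset is accepted by $o$, and hence by at least $Y^{10}$ agents. This is (c).

Proposition 7 now gives an allocation with loss at most $2\varepsilon$. ∎

## 5. A consensus lemma

The count $Y^{7s}$ is too large when $s$ grows. In its place we construct one rounded valuation with two properties. It dominates the rounded valuation of some agent, so it has a good partition. It also overestimates few items for a large set of agents.

We describe rounded utilities by *levels*, where a smaller level is better.

**Lemma 8** (consensus). Let each agent in a nonempty set $A_0$ have a nondecreasing function $\lambda_a:[m]\to[K]$. Let $H\ge1$ and $\Lambda=4K^2(1+2H\ln m)$.

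Then there are a set $A\subseteq A_0$ with $|A|\ge|A_0|/\Lambda^K$ and a nondecreasing function $\lambda:[m]\to[K]$ with the following properties. Each nonempty *class* $\lambda^{-1}(k)$ splits into an initial interval of *safe* items and a final, possibly empty, interval of *risky* items. The safe interval is at least $H$ times as long as the risky one. Moreover:

1. At least half of the agents $a\in A$ satisfy $\lambda_a\ge\lambda$ on all of $[m]$.
2. Every $a\in A$ satisfies $\lambda_a\le\lambda$ on all safe items.
3. For each class, at least $|A|/(4K)$ agents $a\in A$ satisfy $\lambda_a\le\lambda$ on that entire class.

*Proof.* Put $\beta=1/(4K)$. Start with $A=A_0$ and with no level *anchored*. Repeat the following step as long as there is an item $i$ to which at least $\beta|A|$ agents of $A$ give an unanchored level.

For each such agent, let $r_a$ be the number of items $i'\ge i$ with $\lambda_a(i')=\lambda_a(i)$. The pair
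$$\big(\lambda_a(i),\ \lfloor\log_{1+1/H}r_a\rfloor\big)$$
takes at most $K(1+2H\ln m)$ values. Replace $A$ by the set of these agents with the most frequent pair. Declare the level in that pair anchored at $i$.

Each step keeps at least a $1/\Lambda$ fraction of $A$, and there are at most $K$ steps. At the end, we have:

$(*)$ For every item, fewer than $\beta|A|$ agents of $A$ give it an unanchored level.

Let $k_1<\dots<k_p$ be the anchored levels, with $k_j$ anchored at $i_j$. Every $a\in A$ has $\lambda_a(i_j)=k_j$, so $i_1<\dots<i_p$.

Let $y_j$ be the last item to which at least $\beta|A|$ agents of $A$ give a level at most $k_j$. Put $y_0=0$. Then $y_{j-1}<i_j\le y_j$, and $(*)$ gives $y_p=m$. Define $\lambda=k_j$ on $(y_{j-1},y_j]$. Property 3 holds by the definition of $y_j$.

Suppose an agent violates the inequality in property 1. By monotonicity, she gives item $y_{j-1}+1$ a level below $k_j$ for some $j$. That level is either unanchored or, when $j\ge2$, at most $k_{j-1}$. Each alternative applies to fewer than $\beta|A|$ agents, by $(*)$ and by the maximality of $y_{j-1}$. In total there are fewer than $2K\beta|A|=|A|/2$ violators, which proves property 1.

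Finally, fix $j$ and consider the numbers $r_a$ from the step that anchored $k_j$. Let $r$ be their minimum over the final set $A$. For $a\in A$, we have $r\le r_a\le(1+1/H)r$, and her last item of level at most $k_j$ is $i_j+r_a-1$. Hence
$$i_j+r-1\le y_j\le i_j+r-1+r/H.$$
Declare the items of this class up to $i_j+r-1$ safe, and the others risky. There are at least $r$ safe items and at most $r/H$ risky ones, and property 2 holds. ∎

The agents in property 3 may be different for different classes. We therefore keep risky items apart.

**Lemma 9** (spreading). In the setting of Lemma 8, partition $[m]$ into bundles of size at most $s$. Call at most $t$ of them *protected*, where $t\ge1$ and $H\ge2st$. The items can be permuted within classes so that every bundle has at most one risky item, and protected bundles have none.

*Proof.* A class with $\rho\ge1$ risky items has at least $2st\rho$ items. At most $st$ of them lie in protected bundles, so at least $s\rho$ lie in unprotected bundles.

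Join each risky item to every unprotected bundle that meets its class. Since bundles have size at most $s$, Hall's condition holds. Match the risky items to distinct bundles. Now refill the places of each class, putting every risky item in its matched bundle and safe items in all other places. ∎

## 6. Proof of Theorem 1

### 6.1 Parameters and packets

Let $n$ be sufficiently large, and put $L=\ln n$. Set
$$q=\Big\lfloor\frac{L}{10^4(\ln L)^2}\Big\rfloor,\quad \varepsilon=\frac1q,\quad s=2q^2,\quad t=\lceil L^5\rceil,\quad H=2st,\quad Y=\lfloor n^{0.01}\rfloor.$$

We will have $m=2qn$ items and $K\le5q\ln q$ levels. Then $\Lambda\le L^{12}$, $12s\le L^3$ and $K\ln L\le L/2000$. It follows that
$$\Lambda^K\le n^{0.006},\qquad (12s)^{2K+1}\le n^{0.006}\le Y. \tag{6}$$
So $Y$ is admissible in Proposition 7 whenever there are at most $2K$ cells.

Scale every share to 1. For goods, also scale down the values inside each maximin bundle so that it is worth exactly 1. Every agent's total value or cost is now at most $n$.

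Pad with zero items to have at least $2qn$ items, sort, and list the items by decreasing value or cost. Keep the first $qn$ items. Glue the others into $qn$ *packets*, according to their position modulo $qn$.

Divide the list into consecutive blocks of $qn$ items. Each glued item has value or cost at most the average of the preceding block. So each packet has value or cost at most $n/(qn)=\varepsilon$ for every agent. From now on we treat packets as items, so that $m=2qn$.

### 6.2 Chores

Round each cost up to the next number $\varepsilon^2(1+\varepsilon)^j$ with integer $j\ge0$. There are $K\le5q\ln q$ possible rounded costs, all at most 2. Each agent's total rounded cost is at most $(1+\varepsilon)(1+2\varepsilon)n$.

Fix an agent. Her items of cost above $\varepsilon$ before rounding are not packets, so we can arrange them as in her maximin partition. Add every other item to a currently cheapest bundle. Each bundle ends with rounded cost at most
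$$(1+\varepsilon)(1+3\varepsilon)\le1+5\varepsilon,$$
and hence has at most $s$ items. After sorting, (a) holds for the rounded utilities with $N=n$, $b=1$ and $\tau=-(1+5\varepsilon)$.

Let $w_1>\dots>w_K$ be the possible rounded utilities, and define $\lambda_a$ by $u_a(i)=w_{\lambda_a(i)}$. Apply Lemma 8 to all agents, and put $w(i)=w_{\lambda(i)}$.

Take the partition of an agent satisfying property 1. Each of its bundles has $w$-value at least $\tau$. Apply Lemma 9, which preserves $w$-values, and use the result as the template. The cells are the nonempty safe and risky intervals. All of them are ordinary.

A template bundle meets at most one risky cell. By properties 2 and 3, at least $|A|/(4K)$ agents satisfy $u_a\ge w$ on every cell that it meets. These agents satisfy (2). By (6), there are at least $n^{0.9}\ge Y^{10}$ of them.

Proposition 7 gives every agent cost at most $1+6\varepsilon$.

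### 6.3 Goods

For each agent, arrange the items that are not packets as in her maximin partition. Add packets one at a time to bundles worth less than $1-\varepsilon$. No bundle exceeds 1 in this process, and the total value is $n$, so every bundle reaches $1-\varepsilon$. Place the remaining packets arbitrarily.

Normalize and sort again. At the cost of a factor $1-\varepsilon$, we may assume that the instance is ordered, that $m=2qn$, and that each agent has a partition into $n$ bundles worth exactly 1.

An item is *small* for $a$ if $v_a(i)<\varepsilon$, and *large* otherwise. Each of her bundles has at most $q$ large items. Call a bundle *sandy* if its small items are together worth more than $\varepsilon$. Let $f_a$ be the number of her sandy bundles.

For $0<\varphi\le1$, put $U_\varphi=\{\lceil j/\varphi\rceil:j\ge1\}\cap[m]$, and put $U_0=\emptyset$. Then
$$|U_\varphi\cap[i]|=\lfloor\varphi i\rfloor,\qquad v_a(U_\varphi)\ge\varphi\,v_a([m])-v_a(1). \tag{7}$$
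The inequality follows from the equality by summation by parts. The same construction applies inside any interval of items.

#### Case 1: $\sum_af_a\ge nt/2$

From each sandy bundle, remove small items of total value in $(\varepsilon,2\varepsilon]$. Any $q$ such pieces together are worth more than 1. Thus agent $a$ has $n_a=n+\lfloor f_a/q\rfloor\le2n$ disjoint sets, each worth at least $1-2\varepsilon$. Since $q\le L$,
$$\sum_a\frac1{n_a}\le1-\frac1{2n^2}\sum_a\lfloor f_a/q\rfloor\le1-\frac{L^3}{n}.$$

Give each set of agent $a$ weight $1/n_a$, and apply Lemma 5. All but $O(L^2)$ agents obtain one of their own sets, and each prefix $[i]$ has load at most $(1-L^3/n)i$. These agents request their sets.

Every other agent requests $U_{2/n}$, which is worth at least 1 by (7). This adds $O(L^2)\,i/n$ to the load of $[i]$, so the total load is at most $i$. Lemma 3 gives every agent value at least $1-2\varepsilon$.

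#### Case 2: $\sum_af_a<nt/2$

**Building the template.** At least $n/2$ agents have $f_a\le t$. Let $A_0$ be the set of these agents.

Let $w_1>\dots>w_{K-1}$ be the numbers $\varepsilon(1+\varepsilon)^j\le1$ with integer $j\ge0$, and put $w_K=0$. Then $K\le5q\ln q$. Let $\lambda_a(i)$ be the least $k$ with $w_k\le v_a(i)$.

Apply Lemma 8. Put $w(i)=w_{\lambda(i)}$ and $R=\lambda^{-1}(K)$, which may be empty. Let $A^*\subseteq A$ be the set of agents satisfying property 1. Every item of $R$ is small for every agent of $A^*$.

Choose $o\in A^*$ minimizing $v_o(R)$. Every $i\notin R$ satisfies
$$w(i)\ge\varepsilon\quad\text{and}\quad w(i)\ge(1-\varepsilon)v_o(i).$$

Let $P_1,\dots,P_n$ be the partition of $o$, numbered so that her sandy bundles are among the first $t$. Put $\sigma_j=v_o(P_j\cap R)$. Let $T_j=P_j\setminus R$ if this set has at most $q$ items. Otherwise, let $T_j$ consist of any $q$ of its items. In both cases,
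$$w(T_j)\ge(1-\varepsilon)(1-\sigma_j). \tag{8}$$
For $j>t$ we have $\sigma_j\le\varepsilon$, so $w(T_j)\ge1-2\varepsilon$.

Distribute all other items evenly among $T_{t+1},\dots,T_n$. Every bundle now has at most $4q\le s$ items. Apply Lemma 9 with $T_1,\dots,T_t$ protected. All bounds on $w$-values persist. Each protected bundle has at most $q$ items, all safe and outside $R$.

**Serving $t$ agents directly.** Call an agent *keen* if $v_a(R)\ge\sqrt n$. Let $k$ be the minimum of $t$ and the number of keen agents. Choose $k$ keen agents and assign each the fraction $\varphi=2/\sqrt n$.

Choose $t-k$ further agents from $A^*$, which is possible by (6). Give the $j$-th of them the bundle $T_j$ and assign her the fraction $\varphi=(1-\varepsilon)\sigma_j/v_o(R)$. If $v_o(R)=0$, her fraction is zero.

The fractions sum to at most $2t/\sqrt n+1-\varepsilon\le1$. So Lemma 3 serves the corresponding requests $U_\varphi$ inside $R$.

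By (7), each chosen keen agent receives value at least 1. By (7), (8), property 2 and the choice of $o$, the $j$-th further agent receives at least
$$(1-\varepsilon)(1-\sigma_j)+(1-\varepsilon)\sigma_j-\varepsilon=1-2\varepsilon.$$

Remove these $t$ agents. Also remove a set $Z$ of items, consisting of $T_1\cup\dots\cup T_t$ and the following part of $R$.

- If $k=t$, remove the items given to the keen agents. There are at most $2tm/\sqrt n$ of them.
- If $k<t$, remove all of $R$. In this case no remaining agent is keen.

In either case, $Z$ contains all items allocated so far, and $v_a(Z)\le n^{0.55}$ for every remaining agent.

**Serving the others.** We apply Proposition 7 to the remaining instance, with
$$N=n-t,\qquad \tau=1-2\varepsilon,\qquad b=\lceil n^{0.6}\rceil.$$

For (a), each agent's remaining total value is at least $n-n^{0.55}\ge\tau N$. Take any $N$ of her bundles and keep their large items outside $Z$. Distribute all other remaining items evenly among these bundles. Each has size at most $4q\le s$.

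Such a bundle can be bad only if it was sandy or lost more than $\varepsilon$ in value to $Z$. Over all agents, at most $nt/2+qn^{1.55}\le bN$ bundles are bad.

For (b), take the safe and risky intervals with $Z$ deleted, and discard the empty ones. They are intervals in the remaining order, and we treat them all as ordinary cells.

For (c), take the bundles $T_j\setminus Z$ with $j>t$. They partition the remaining items. They have lost only items of $R$, on which $w=0$, so each still has $w$-value at least $\tau$.

Each of these bundles meets at most one risky cell. By properties 2 and 3, at least $|A|/(4K)-t$ remaining agents satisfy $v_a\ge w$ on all cells that it meets. These agents satisfy (2). By (6), there are at least $n^{0.9}\ge bY^{10}$ of them.

Proposition 7 gives each remaining agent value at least $1-3\varepsilon$. This completes Case 2.

Including the initial factor $1-\varepsilon$, we have shown that $\gamma_{\rm g}(n)\le4\varepsilon$. Section 6.2 gave $\gamma_{\rm c}(n)\le6\varepsilon$. Since $\varepsilon=O((\log\log n)^2/\log n)$, Theorem 1 follows. ∎
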